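\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\fL{\mathfrak{Lie}}
\newcommand\pa{\partial}
\newcommand\ka{\kappa}
\newcommand\eps{\varepsilon}
\newcommand\CR{\mathcal R}
\newcommand\CX{\mathcal X}
\DeclareMathOperator\rk{rk}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}

\begin{document}

\title[The existence problem for subbundles]{The existence problem for\\ subbundles of the tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed smooth $m$-manifold. We show that the characteristic classes of rank $n$ subbundles of $TM$ are described by finitely many congruences and at most two equations. The equations become quadratic after an explicit substitution, and for $m=4$ they are those of Hirzebruch and Hopf. A Hasse principle for them yields an algorithm which decides, for any $M$ and $n$, whether $TM$ has a subbundle of rank $n$. For subbundles of maximal growth the answer is different. For every $n\ge3$ and all $m$ outside a set of density zero we determine whether their existence is decidable: it is decidable in explicit windows of dimensions and undecidable outside them.
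\end{abstract}

\maketitle

\section{Preliminaries and results}

\subsection{History and motivation}
Two questions lie behind the work \cite{KS} of M.~Kazarian and B.~Shapiro. The first is classical.

\begin{problem}[A]
Which closed $m$-manifolds carry a field of tangent $n$-planes or, equivalently, a pseudo-Riemannian metric of signature $(n,m-n)$?
\end{problem}

For $n=1$ the condition is $\chi(M)=0$. F.~Hirzebruch and H.~Hopf \cite{HH} reduced the case of oriented $2$-planes on an oriented $4$-manifold to two quadratic equations in its second cohomology. E.~Thomas \cite{Th1,Th3} treated $2$-planes in higher dimensions and obtained partial results for larger $n$; see also \cite{Th2,AD}. The problem contains the vector field problem on spheres, and in general it involves unstable homotopy groups of Grassmannians. One can hardly expect a closed formula, so we ask for the structure of the answer and for a procedure that always finds it.

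The second question was posed in \cite{KS}.

\begin{problem}[B]
Which closed $m$-manifolds carry a rank $n$ distribution whose growth vector is maximal at every point?
\end{problem}

Determinantal obstructions were found in \cite{KS}. The oriented Engel case $(n,m)=(2,4)$ was settled by Th.~Vogel \cite{Vo}. For $n\ge3$ J.~Mart\'inez-Aguinaga \cite{MA} proved an $h$-principle, which turns Problem B into a lifting problem but leaves open whether that problem can be solved.

Problems of this kind need not be solvable. Extension problems with target $S^{2j}$ encode Hilbert's tenth problem \cite{CKMVW}, and F.~Manin and S.~Weinberger \cite{MW} showed that this makes immersibility of manifolds undecidable in certain ranges. Algorithms are known for targets with finite homotopy groups \cite{Br}, for lifting problems in the stable range \cite{CKV}, and for targets that are rational $H$-spaces \cite{Mn}. Problem A is a lifting problem whose fibre is a Grassmannian, and these results do not cover it. The fibrewise analogue of the theorem of \cite{Mn} is in fact false, see \cite[\S1.4]{Mn}.

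In this paper we solve Problem A algorithmically for all ranks, dimensions and fundamental groups. For $n\ge3$ we show that Problem B has such a solution in some ranges of dimensions and has none in almost all the others.

\subsection{Standard definitions and notation}
Manifolds are smooth, closed and connected. As the input of an algorithm, a manifold is a simplicial complex with a piecewise polynomial $C^1$-immersion into Euclidean space, with rational coefficients. Every manifold has such a presentation, presentations can be enumerated, and a simplicial approximation of the Gauss map can be computed, see \cite[\S2.2]{MW}.

For $w\in H^1(X;\Z/2)$ we write $\Z^w$ and $\Q^w$ for the corresponding local systems. The Euler class $e(E)$ of a bundle $E$ has coefficients in $\Z^{w_1(E)}$, and $p(E)$ is the total Pontryagin class. Equations between such classes are understood rationally. A space is \emph{$\pi$-finite} if it has finitely many components, each with finitely many nonzero homotopy groups, all of them finite.

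As in \cite{KS}, $\fL^j(V)$ is the $j$th homogeneous component of the bundle of free Lie algebras on a rank $n$ bundle $V$, and $L_j(V)=\bigoplus_{i\le j}\fL^i(V)$. Their ranks are $d(n,j)$ and $\pa(n,j)$. Given $m>n\ge2$, define $k$, $q$, $\ka$ by
$$\pa(n,k-1)<m\le\pa(n,k),\qquad q=m-\pa(n,k-1),\qquad \ka=\pa(n,k)-m .$$
Thus $q+\ka=d(n,k)$. A rank $n$ distribution has \emph{maximal growth}, or is an \emph{mg-distribution}, if its growth vector is $(\pa(n,1),\dots,\pa(n,k-1),m)$ everywhere.

\subsection{Plane fields}
Let $m=n+l\ge4$ with $1\le n\le l$, and fix $w\in H^1(M;\Z/2)$. The \emph{characteristic data} of a splitting $TM=E\oplus F$ with $\rk E=n$ and $w_1(E)=w$ are the integral classes
$$p_i(E)\quad(2i<n),\qquad e=e(E)\quad(n\text{ even}),\qquad f=e(F)\quad(l\text{ even}).$$
If $m$ is even, they satisfy
\begin{equation}\label{euler}
ef\,[M]=\chi(M),
\end{equation}
where the left side is $0$ if $n$ and $l$ are odd. If $n=l$ is even and $M$ is oriented, let $W$ be the sum of the components of degrees $4,8,\dots,m-4$ of the class
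$$\sqrt{p(E)}-\sqrt{p(M)/p(E)}.$$
It depends only on $p(M)$ and on the $p_i(E)$ with $2i<n$. In this case there is a second equation,
\begin{equation}\label{pont}
(e^2+f^2)[M]=W^2[M]+2\sqrt{p(M)}\,[M].
\end{equation}

\begin{theorem}\label{thm:structure}
There is an integer $N=N(m,n)$ with the following property. For every $M$ and $w$ one can compute a finite set $\CR(M,w)$ of tuples of cohomology classes modulo $N$, such that a tuple of integral classes is the characteristic data of a splitting if and only if
\begin{itemize}
\item[(a)] its reduction modulo $N$ lies in $\CR(M,w)$, and
\item[(b)] it satisfies those of the equations \eqref{euler}, \eqref{pont} that apply.
\end{itemize}
\end{theorem}

Two quadratic equations with congruence conditions are beyond the known general decision procedures. The equations above are special, however, and we prove a Hasse principle for them. This gives our main result.

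\begin{theorem}\label{thm:main}
There is an algorithm which, given a closed smooth manifold $M$ and an integer $n$, decides whether $TM$ has a subbundle of rank $n$.
\end{theorem}

\subsection{Distributions of maximal growth}

\begin{theorem}\label{thm:mg}
Let $n\ge3$ and put $r=\min(q,\ka)$.
\begin{itemize}
\item[(a)] Suppose that $\ka>\max(m/2,n)$, and that $k=2$ or $q>m/2$. Then it is decidable whether a closed $m$-manifold carries an mg-distribution of rank $n$.
\item[(b)] There is a constant $c=c(n)$ such that this question is undecidable, even for simply connected manifolds, whenever
$$c\le r\le m/2-c\qquad\text{and}\qquad|q-\ka|\ge c .$$
\end{itemize}
\end{theorem}

For $k\ge3$ part (a) covers exactly the windows
$$2\,\pa(n,k-1)<m<\tfrac23\,\pa(n,k).$$
For $n\ge4$ they are nonempty for all large $k$, since $\pa(n,k)/\pa(n,k-1)\to n$. For fixed $n$, each $k$ contributes a bounded number of dimensions to which neither part applies. Hence the theorem settles all but $O(\log x)$ of the dimensions $m\le x$. In the range (b) no computable system of obstructions to mg-distributions can be complete. One explicit case is the growth vector $(3,6,14,32,41)$.

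The paper is organized as follows. In \S2 we replace all torsion obstructions of a lifting problem by congruences. In \S3 we prove Theorem \ref{thm:structure}, and \S4 contains the Hasse principle. Theorems \ref{thm:main} and \ref{thm:mg}(a) are proved in \S5, and Theorem \ref{thm:mg}(b) in \S6. In \S7 we list what remains open.

\section{Torsion obstructions as congruences}

\subsection{Periodicity}
Let $B_0$ be a connected complex of finite type. Fix integers $d_1,\dots,d_s\ge2$ and classes $\eps_1,\dots,\eps_s\in H^1(B_0;\Z/2)$. Let $Z\to B_0$ be the associated bundle with fibre $\prod K(\Z,d_i)$. Lifts of a map $\tau\colon X\to B_0$ to $Z$ correspond to tuples $x\in\prod H^{d_i}(X;\Z^{\tau^*\eps_i})$. Let $Z_N$ be the same bundle with $\Z/N$ in place of $\Z$.

\begin{lemma}\label{lem:period}
Every fibration over $Z$ with $\pi$-finite fibre is induced from $Z_N$ for some $N$.
\end{lemma}

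\begin{proof}
Order the integers $N$ by divisibility. For a finite abelian group $A$ one has $\varinjlim H^*(K(\Z/N,d);A)=H^*(K(\Z,d);A)$, see \cite[\S6]{AM}. The Serre spectral sequence then gives
\begin{equation}\label{colim}
\varinjlim H^*(Z_N;A)=H^*(Z;A)
\end{equation}
for every finite local system $A$.

A fibration with $\pi$-finite fibre $G$ is classified by a map $g\colon Z\to B\mathrm{Aut}(G)$, and $B\mathrm{Aut}(G)$ is $\pi$-finite. We factor $g$ through some $Z_N$ by induction on the Postnikov tower of the target. The first stage factors, because $Z\to Z_N$ is an isomorphism on $\pi_1$. Suppose that one stage factors. The obstruction to lifting the factorization to the next stage vanishes on $Z$, so by \eqref{colim} it vanishes on $Z_N$ after $N$ is increased. Choose a lift. On $Z$ it differs from the lift given by $g$ by a cohomology class. After another increase of $N$ this class comes from $Z_N$, and we use it to correct the lift.
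\end{proof}

The following consequence is a uniform version of \cite[Lemma B.1]{BK}.

\begin{lemma}\label{lem:real}
Given $\rho\ge3$ and $m$, there is an $N_0$ with the following property. On a complex of dimension at most $m$, any classes divisible by $N_0$, in the appropriate degrees, are the classes $p_i$ ($2i<\rho$) and $e$ ($\rho$ even) of an oriented bundle of rank $\rho$.
\end{lemma}

\begin{proof}
These classes define a rational equivalence $BSO(\rho)\to Z=\prod K(\Z,d_i)$. Its $m$th Moore--Postnikov stage has $\pi$-finite fibre, so it is induced from some $Z_{N_0}$. A tuple divisible by $N_0$ is null-homotopic in $Z_{N_0}$, and therefore it lifts.
\end{proof}

\subsection{Lifting problems over a closed manifold}
Now let $m\ge4$, $B_0=BO(m)\times\R P^\infty$ and $\Gamma=\pi_1(B_0)=(\Z/2)^2$. Let $B\to B_0$ be a map from a connected complex of finite type which is an isomorphism on $\pi_1$. Let $x_i\in H^{d_i}(B;\Z^{\eps_i})$ be classes of even positive degrees. They define a map $B\to Z$, and on universal covers a homomorphism
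\begin{equation}\label{hom}
H^*(BSO(m);\Q)[x_1,\dots,x_s]=H^*(\widetilde Z;\Q)\longrightarrow H^*(\widetilde B;\Q).
\end{equation}
Choose a basis $\Phi_1,\Phi_2,\dots$ of its kernel in degree $m$ consisting of eigenvectors of $\Gamma$. Each $\Phi_j$ is a class on $Z$ with coefficients in some $\Q^\eps$.

\begin{proposition}\label{prop:lift}
Suppose that \eqref{hom} is bijective in degrees less than $m$. Then there is an $N$ with the following property. For every closed $m$-manifold $M$ and every $\tau\colon M\to B_0$ one can compute a finite set $\CR$ of tuples modulo $N$, such that a tuple $x$ on $M$ comes from a lift of $\tau$ to $B$ if and only if $x\bmod N\in\CR$ and $\Phi_j(x)=0$ for all $j$.
\end{proposition}

\begin{proof}
Let $G$ be the homotopy fibre of $B\to Z$. By the rational Whitehead theorem, $\pi_i(G)$ is finite for $i\le m-2$. Factor the map as $B\to B'\to Z$, where the fibre of $B'\to Z$ is the $(m-2)$nd Postnikov stage of $G$. This fibre is $\pi$-finite. The only obstruction to lifting a map $M\to B'$ to $B$ is the pull-back of a class
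$$o\in H^m(B';\Pi),$$
where $\Pi=\pi_{m-1}(G)$ is a finitely generated $\Gamma$-module.

The map $B'\to Z$ is an isomorphism on cohomology with coefficients in any $\Q^\eps$. Split $\Pi\otimes\Q$ into characters of $\Gamma$. The components of $o\otimes\Q$ are then classes on $Z$ which vanish on $B$, so they are linear combinations of the $\Phi_j$. Consequently, the obstruction on $M$ is a torsion class whenever all $\Phi_j(x)$ vanish.

By Poincar\'e duality $H^m(M;\Pi)$ is the group of coinvariants of $\Pi$, twisted by the orientation character. Only finitely many groups occur in this way. Choose $T>0$ annihilating the torsion subgroups of all of them. A torsion element of $H^m(M;\Pi)$ that is divisible by $T$ is then zero. Also $H^m(M;\Pi/T\Pi)=H^m(M;\Pi)/T$, because $m$ is the top degree.

Let $B''\to B'$ be the fibration with fibre $K(\Pi/T\Pi,m-1)$ that kills $o\bmod T$. The map $B\to B'$ lifts to $B''$. We have shown that $x$ lifts to $B$ if and only if it lifts to $B''$ and all $\Phi_j(x)$ vanish. The fibre of $B''\to Z$ is $\pi$-finite. By Lemma \ref{lem:period}, $B''$ is induced from a fibration $P\to Z_N$. Hence $x$ lifts to $B''$ if and only if $x\bmod N$ lies in the set $\CR$ of tuples that come from lifts of $\tau$ to $P$.

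It remains to compute $\CR$. Replace $B_0$ by a finite ordered simplicial complex that approximates it beyond dimension $m+1$, and take $\tau$ simplicial. The fibre of $P\to B_0$ is $\pi$-finite. So this fibration is modelled by a minimal Kan fibration, which has finitely many simplices in each dimension, see \cite[\S\S9--11]{May}. Represent the classes $x_i\bmod N$ on it by cocycles $\bar x_i$. Up to dimension $m+1$ these data form a finite table which does not depend on $M$. Every lift of $\tau$ is homotopic to a simplicial lift. There are finitely many simplicial lifts, and we obtain $\CR$ by listing them and pulling back the $\bar x_i$.
\end{proof}

\section{On the characteristic classes of a plane field}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $B=BO(n)\times BO(l)$ and map it to $B_0$ by $(E,F)\mapsto(E\oplus F,\det E)$. This is an isomorphism on $\pi_1$. Let $x$ be the characteristic data and let $\tau$ classify $(TM,w)$.

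The ring $H^*(\widetilde B;\Q)$ is freely generated by the classes $x$ and the $p_j(F)$ with $2j<l$. The Whitney formula reads $p_j(E\oplus F)=p_j(F)+\cdots$, so the $p_j(F)$ can be replaced by the $p_j(E\oplus F)$ with $2j<l$. If $4j<m$, then $2j<l$. Therefore \eqref{hom} is bijective in degrees less than $m$.

In degree $m$ its source has at most two generators not yet accounted for. The first is the Euler class, for even $m$, and it gives the relation \eqref{euler}. The second is $p_{m/4}$, when $4$ divides $m$ and $m/2\ge l$, that is, when $n=l$ is even. The corresponding relation has untwisted coefficients, so it is void if $M$ is not orientable. To write it down put
$$p'=1+\sum_{2i<n}p_i(E)+e^2,\qquad p''=1+\sum_{2j<n}p_j(F)+f^2,$$
where the $p_j(F)$ are defined by requiring that $p'p''=p(M)$ in degrees less than $m$. The relation says that $p'p''=p(M)$ in degree $m$ as well. Equivalently, $\sqrt{p'p''}\,[M]=\sqrt{p(M)}\,[M]$. Now evaluate the identity
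$$(\sqrt{p'}-\sqrt{p''})^2=p'+p''-2\sqrt{p'p''}$$
on $[M]$. The class $\sqrt{p'}-\sqrt{p''}$ has no constant term, so the left side equals $W^2[M]$. Thus the relation is \eqref{pont}, and Proposition \ref{prop:lift} applies.
\end{proof}

Suppose that both equations are present. Let $I$ be the intersection form on $H^n(M;\Q^w)$, and let $J(W)=W^2[M]$ on $\bigoplus_{0<4i<m}H^{4i}(M;\Q)$. Both forms are nondegenerate by Poincar\'e duality. With $u_\pm=e\pm f$ and $c_0=2\sqrt{p(M)}\,[M]$ the equations become
\begin{equation}\label{system}
I(u_+)-c_0-2\chi(M)\;=\;I(u_-)-c_0+2\chi(M)\;=\;J(W).
\end{equation}

\begin{examples}
1) For $m=4$ there is no $W$, and $c_0=p_1[M]=3\sigma(M)$. We recover the equations $u_\pm^2=3\sigma\pm2\chi$ of \cite{HH}.

2) For $M=\mathbb HP^2$ and $n=4$ one has $p(M)=1+2u+7u^2$, $c_0=6$ and $W=p_1(E)-u$. The equation $ef=3u^2$ forces $W=\pm2u$. Then $p_1(E)$ is odd, which contradicts the congruence $p_1\equiv w_2^2\bmod2$. So there is no field of $4$-planes.
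\end{examples}

\section{A Hasse principle for two quadrics}

Let $f_1,f_2,f_3$ be nondegenerate quadratic forms over $\Q$ in disjoint sets of variables $v_1,v_2,v_3$. Given $c_1,c_2,c_3\in\Q$, consider the affine variety
$$\CX:\qquad f_1(v_1)+c_1=f_2(v_2)+c_2=f_3(v_3)+c_3 .$$
We say that a variety has \emph{strong approximation} if its rational points are dense in its points over the finite adeles.

\begin{proposition}\label{prop:hasse}
The variety $\CX$ has strong approximation in each of the following cases.
\begin{itemize}
\item[(i)] Each $f_i$ has an orthogonal summand $x^2+y^2$.
\item[(ii)] The form $f_1$ is isotropic, $f_2\perp(-f_3)$ is a sum of at least two hyperbolic planes, $\rk f_2\ge\rk f_3\ge1$, and $\rk f_1+\rk f_3\ge4$.
\end{itemize}
\end{proposition}

Case (i) concerns three integers with prescribed differences that are all sums of two squares, a question studied by C.~Hooley \cite{Ho}. We need it with congruence conditions on the individual squares. The proof is an instance of the fibration method; see \cite{WXZ} for related results on intersections of two quadrics.

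\begin{lemma}\label{lem:split}
For $\nu\ge2$ and $c\in\Q$ the quadric $Y=\{\alpha_1\beta_1+\dots+\alpha_\nu\beta_\nu=c\}$ has strong approximation.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of primes with $c\in\Z[1/S]$, and let $(\alpha^p,\beta^p)\in Y(\Q_p)$ be given for $p\in S$. After a small perturbation $\alpha^p\ne0$. By the Chinese remainder theorem there is an $\alpha\in\Z[1/S]^\nu$ close to all $\alpha^p$, with $\alpha_1\ne0$ and $\alpha_2\equiv1\bmod\alpha_1$. The linear equation $\alpha\cdot\beta=c$ has a $\Q_p$-solution near $\beta^p$ for each $p\in S$. Since $\alpha$ is unimodular, its solutions in $\Z[1/S]^\nu$ are dense in the product of the local solution spaces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hasse}]
\emph{Step 1. A fibration.} In case (i) write $v_i=(z_i,v_i')$, where $z_i$ is the vector in the plane carrying the form $|z|^2=x^2+y^2$. Put
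$$h_2=z_2-z_1,\qquad h_3=z_3-z_1,\qquad\Delta=\det(h_2,h_3).$$
For given $h_2,h_3$ and $v_i'$, the two equations of $\CX$ are linear in $z_1$, with determinant $\pm4\Delta$. Hence $\CX\setminus\{\Delta=0\}$ is the product of $GL_2$ and an affine space.

In case (ii) write $f_1=ty+g(z)$ and put $\Delta=t$. Where $t\ne0$ we can solve for $y$.

In both cases $\CX\setminus\{\Delta=0\}\cong\mathbb G_m\times Y\times\mathbb A^j$, where $\Delta$ is the first projection and $Y$ is a quadric as in Lemma \ref{lem:split}. So every fibre $\CX_\delta=\{\Delta=\delta\}$ with $\delta\in\Q^*$ has strong approximation.

\smallskip
\emph{Step 2. The set $\{\Delta\ne0\}$ is dense in $\CX(\Q_p)$ for every $p$.} In case (i), a small change of the $z_i$ adds one and the same small $\eta\ne0$ to the three numbers $|z_i|^2$. Indeed, replace each zero vector among the $z_i$ by a fixed small vector of norm $\eta$, and move the others using the implicit function theorem. So we may assume that all $|z_i|^2\ne0$. Each $z_i$ can now be moved along a smooth conic. We first make $z_2\ne z_1$, and then move $z_3$ off the line through $z_1$ and $z_2$.

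In case (ii) take a point with $t=0$, and perturb it so that $y\ne0$. The forms $f_2$ and $f_3$ represent a common nonzero value, because $f_2\perp(-f_3)$ is isotropic. As above, we can therefore add the same arbitrarily small $\eta\ne0$ to $f_2(v_2)$ and $f_3(v_3)$. Now put $t=\eta/y$.

\smallskip
\emph{Step 3. For almost all $p$, the map $\Delta\colon\CX(\Z_p)\to\Z_p$ is onto.} Let $\delta\in\Z_p$. In case (i) take $p\ge5$, put $v_i'=0$, and write $a=c_1-c_2$, $b=c_1-c_3$. If $\delta$ is a unit, choose any integral $h_2,h_3$ of determinant $\delta$ and solve for $z_1$. If $p$ divides $\delta$, we look for a solution
$$z_1=\xi\omega,\qquad h_2=\omega,\qquad h_3=\mu\omega+(\delta/\lambda)\,\omega^\perp,$$
where $\lambda=|\omega|^2$ is a unit and $\omega^\perp$ is $\omega$ turned through a right angle. Every unit occurs as such a $\lambda$, and $\Delta=\delta$. The equation $|z_2|^2-|z_1|^2=a$ gives $2\xi\lambda=a-\lambda$. The equation $|z_3|^2-|z_1|^2=b$ then becomes
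$$\mu a+\lambda(\mu^2-\mu)+\delta^2/\lambda=b .$$
If $(a,b)\not\equiv(0,0)\bmod p$, choose $\mu\not\equiv0,1$ with $\mu a\not\equiv b$, and solve for the unit $\lambda$ by Hensel's lemma. Otherwise take $\lambda=1$ and solve for $\mu\equiv0$.

In case (ii) put $t=\delta$ and $y=0$. We must solve
$$g(z)+c_1=f_2(v_2)+c_2=f_3(v_3)+c_3$$
in $\Z_p$. For almost all $p$ the differences $c_i-c_j$ are zero or units, and every form of rank at least $2$ under consideration represents them. If $\rk f_3\ge2$, take $z=0$. If $\rk f_3=1$, then $\rk g\ge1$, so we can solve $g(z)+c_1=f_3(v_3)+c_3$. In this case $f_2$ is isotropic, so it represents every element of $\Z_p$.

\smallskip
\emph{Step 4.} Consider a nonempty open set $\prod_{p\in S}U_p\times\prod_{p\notin S}\CX(\Z_p)$, where $S$ contains the primes excluded in Step 3. By Steps 1 and 2, each $\Delta(U_p)$ contains a nonempty open subset of $\Q_p^*$. Choose a nonzero $\delta\in\Z[1/S]$ lying in all of these subsets. By Step 3 our open set contains an adelic point of $\CX_\delta$. By Step 1 it contains a rational point.
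\end{proof}

\section{The algorithm and its application}

\subsection{Solving the equations}
We use the theorem of C.~L.~Siegel \cite{Si}, see also \cite{GS}: there is an algorithm deciding whether one quadratic equation in any number of unknowns has an integer solution. By an affine substitution it also decides solvability in a coset of a lattice.

\begin{lemma}\label{lem:solve}
Given $M$, $w$, an integer $N$ and a finite set $\CR$ of residues modulo $N$, one can decide whether the equations in Theorem \ref{thm:structure}(b) have a solution with residue in $\CR$.
\end{lemma}

\begin{proof}
The cohomology groups, cup products and characteristic classes of $M$ are computable. The equations involve only classes modulo torsion. There the congruence conditions define a finite union of cosets of a lattice. If at most one equation is present, Siegel's theorem applies. So assume that both are present.

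The component of $W$ in degree $4i$ is $p_i(E)$ plus a polynomial in the earlier $p_j(E)$ and in $p(M)$. Hence the substitution
$$(e,f,p_1(E),p_2(E),\dots)\mapsto(u_+,u_-,W)$$
is a polynomial automorphism over $\Q$. The image of a coset of a lattice under such a map has bounded denominators, and membership in it is a congruence condition, since the inverse map is polynomial. So the image is a computable finite union of cosets of some $N'\Z^\nu$. It suffices to decide whether \eqref{system} has a solution in one such coset.

If $\rk J=0$, the system consists of two independent quadratic equations. If $\rk I\le1$, then either \eqref{euler} has finitely many integral solutions $(e,f)$, or it says that $e=0$ or $f=0$. After substituting these we are left with one quadratic equation. In all these cases Siegel's theorem applies.

Let $\rk I\ge2$ and $\rk J\ge1$. We claim that Proposition \ref{prop:hasse} applies. If $J$ is isotropic, use case (ii) with $(f_1,f_2,f_3)=(J,I,I)$.

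Suppose that $J$ is anisotropic. The summands $H^{4i}\oplus H^{m-4i}$ with $4i<n$ are hyperbolic, so they vanish, and $J$ is the ordinary intersection form on $H^n(M;\Q)$. Both $I$ and $J$ come from unimodular integral forms, so over $\Q$ they are diagonal with entries $\pm1$. In particular $J$ is definite. The two forms also have the same signature. This is clear if $w=0$. Otherwise the double cover defined by $w$ has intersection form rationally equivalent to $2J\perp2I$, and by Hirzebruch's theorem its signature is $2\sigma(M)$. There are now two possibilities.
\begin{itemize}
\item If $I$ is isotropic, then $\rk I\ge\rk J+2$, and case (ii) applies to $(I,I,J)$.
\item If $I$ is anisotropic, then $I\cong J$ is definite of rank at least $2$. Case (i) applies, after a change of sign if necessary.
\end{itemize}

By strong approximation, \eqref{system} has a solution in the coset if and only if it has one in every $p$-adic completion of the coset. By compactness, a failure at $p$ is visible modulo some power of $p$. We search in parallel for a solution and for a modulus with no solution. One of the two searches terminates.
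\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Passing to the complement we may assume that $1\le n\le m/2$. For $m\le3$ only line fields occur, and the condition is $\chi(M)=0$. For fixed $m\ge4$ and $n$, apply Theorem \ref{thm:structure} and Lemma \ref{lem:solve} to each of the finitely many classes $w$. This algorithm uses the finite table from the proof of Proposition \ref{prop:lift}. To get a single algorithm for all $m$ and $n$, we show that the table need not be known in advance.

Put $D=2m+2$ and take as a model of $B\to B_0$ the algebraic map
$$Gr_n(\R^D)\times Gr_l(\R^D)\to Gr_m(\R^{2D})\times\mathbb P(\Lambda^n\R^D),\qquad(E,F)\mapsto(E\oplus F,\det E).$$
One can compute triangulations, a simplicial approximation of this map, and cocycles representing the characteristic classes, which are dual to Schubert cycles. Call a \emph{test} the following data:
\begin{itemize}
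\item a finite simplicial set $P$ and a map $P\to B_0$ with the lifting property for horns of dimension at most $m+1$;
\item an integer $N$ and cocycles $\bar x_i$ modulo $N$ on $P$;
\item a simplicial map from a subdivision of $B$ to $P$ which pulls each $[\bar x_i]$ back to $x_i\bmod N$, with a simplicial homotopy from its projection to the map $B\to B_0$.
\end{itemize}
Tests can be enumerated. Filling horns of dimension greater than $m+1$ turns $P$ into a Kan fibration without changing its homotopy type or its $m$-skeleton. So, for every test, the simplicial lifts of $\tau$ give a computable set of residues which contains the residues of all splittings. If Lemma \ref{lem:solve} finds no solution with these residues for any $w$, then $M$ has no field of $n$-planes.

A high enough skeleton of the fibration $P$ of Proposition \ref{prop:lift} is a test, and for this test the converse holds as well. Now run two searches in parallel. One looks for a test that excludes a plane field. The other looks for a simplicial map from a subdivision of $M$ to $B$, together with a homotopy showing that it splits $TM$. Exactly one of them terminates. \qed

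\subsection{Application to mg-distributions}
The theorem of \cite{MA} says that mg-distributions of rank $n\ge3$ satisfy the complete $h$-principle. In particular, one exists as soon as the bundle of jets of distributions has a section consisting of jets of maximal growth. We use the following form of this statement, compare \cite{MA}.

\begin{lemma}\label{lem:formal}
For $n\ge3$, a manifold $M$ carries an mg-distribution of rank $n$ if and only if there are bundles $V,Q,K$ of ranks $n,q,\ka$ with
\begin{equation}\label{formal}
TM\cong L_{k-1}(V)\oplus Q,\qquad\fL^k(V)\cong Q\oplus K .
\end{equation}
\end{lemma}

\begin{proof}
For an mg-distribution $V$, Lie brackets identify the first $k-1$ quotients of its derived flag with the $\fL^j(V)$. They also map $\fL^k(V)$ onto the last quotient $Q$. This gives \eqref{formal}.

Conversely, \eqref{formal} makes $T_xM$ a nilpotent Lie algebra, namely the quotient of the free $k$-step algebra $L_k(V_x)$ by $K_x$. In exponential coordinates, the left-invariant distribution defined by $V_x$ is an mg-distribution on $T_xM$. Transport its jet at the origin to $x$ by the exponential map of a Riemannian metric. This gives the required section.
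\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mg}(a)]
Let $B$ be the bundle over $BO(n)$ of $\ka$-planes $K\subset\fL^k(V)$, and let $Q=\fL^k(V)/K$. Map $B$ to $B_0$ by $(L_{k-1}(V)\oplus Q,\det V)$. The classes $w_1(V)$ and $w_1(Q)$ identify $\pi_1(B)$ with $(\Z/2)^2$, so this map is an isomorphism on $\pi_1$. By Lemma \ref{lem:formal} we must decide whether $(TM,w)$ lifts to $B$ for some $w$.

The universal cover $\widetilde B$ fibres over $BSO(n)\times BSO(q)\times BSO(\ka)$ with fibre $SO(q+\ka)$. Our hypotheses give $q+\ka>m$. So the rational generators of the fibre in degrees less than $m$ transgress to the classes
$$p_i(Q\oplus K)-p_i(\fL^k(V)),\qquad4i\le m .$$
Since $2\ka>m$, these classes can replace the free generators $p_i(K)$. Therefore the map
$$H^*(BSO(n)\times BSO(q);\Q)[e(K)]\to H^*(\widetilde B;\Q)$$
is bijective in degrees less than $m$ and injective in degree $m$. Here and below, Euler classes of bundles of odd rank are omitted.

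If $k=2$, take for $x$ the characteristic data of the splitting $V\oplus Q$, together with $e(K)$ if $\ka<m$. The relations in degree $m$ are those of \S3, and $e(K)$ does not occur in them. Proposition \ref{prop:lift} and Lemma \ref{lem:solve} finish the proof.

If $k\ge3$, then $2q>m$, and the Pontryagin classes of $L_{k-1}(V)\oplus Q$ can replace the generators $p_i(Q)$ with $4i\le m$. Take for $x$ the $p_i(V)$ with $2i<n$ and those of $e(V),e(Q),e(K)$ whose degree is less than $m$. The only possible relation in degree $m$ is $e(TM)=e(L_{k-1}(V))\,e(Q)$. Its right side is rationally zero, because the summand $\Lambda^2V$ of $L_{k-1}(V)$ has a zero weight. By Proposition \ref{prop:lift}, a lift exists if and only if $\CR\ne\emptyset$ and $\chi(M)=0$.
\end{proof}

\section{Maximal growth and Hilbert's tenth problem}

We now prove Theorem \ref{thm:mg}(b). No algorithm decides whether a system of quadratic equations has an integer solution \cite{Mat}. We encode such a system in a cup product by means of Whitehead products, as in \cite{CKMVW,MW}. We then move the equation to the degree where \eqref{formal} first restricts Pontryagin classes.

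\subsection{The constants}
Let $R$ be the one of the bundles $Q,K$ that has the smaller rank $r$. Put $L=L_{k-1}$ and $\eps=-1$ if $R=Q$. Put $L=L_k$ and $\eps=1$ if $R=K$. Then \eqref{formal} implies
\begin{equation}\label{pR}
p(R)=\bigl(p(L(V))/p(M)\bigr)^{\eps}.
\end{equation}
Set
$$a=\lfloor(n-1)/2\rfloor,\qquad t=\lfloor(r-1)/2\rfloor-a .$$
If $c(n)$ is large enough, the hypotheses of the theorem give
\begin{equation}\label{ineq}
\max(8a,2n)<r<4t,\qquad|q-\ka|>4a,\qquad m-4t\ge16a+7 .
\end{equation}

We work on $X=X_0\times S^{4t}$, where $X_0$ is a complex with one vertex and other cells only in dimensions $4a$ and $8a$. Let $V$ be a rank $n$ bundle on $X$, which is orientable since $X$ is simply connected. Its characteristic classes lie in $H^*(X_0)$, because $2n<4t$. Put $x=p_a(V)$. The class $p_{2a}(V)$ vanishes unless $n=4$, and then it equals $e(V)^2$. Put $y=e(V)$ if $n=4$, and $y=0$ otherwise. Thus $x,y\in H^{4a}(X_0;\Z)$, and
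\begin{equation}\label{pL}
p(L(V))^\eps=1+\alpha x+\gamma x^2+\gamma'y^2
\end{equation}
with rational constants $\alpha,\gamma,\gamma'$ depending only on $n$ and $m$. We take $\gamma'=0$ if $n\ne4$.

\begin{lemma}\label{lem:gamma}
For fixed $n$ and all large $k$ one has $\gamma\ne0$.
\end{lemma}

\begin{proof}
Take $y=0$, and apply to the complexification of $V$ the character formula \cite[Theorem 2]{KS}
$$ch(\fL^j(V))=\frac1j\sum_{d\mid j}\mu(d)\,\psi^d\bigl(ch(V)^{j/d}\bigr),$$
where $\psi^d$ multiplies classes of degree $2i$ by $d^i$. We have $ch(V)=n+\lambda x+\lambda'x^2$ with $\lambda\ne0$. Let $A=\sum n^{j-1}$, summed over the components $\fL^j$ of $L$. The terms with $d\ge2$ contribute $O(k^{O(1)}n^{k/2})=o(A)$. Hence
$$ch(L(V))=\rk L(V)+(1+o(1))A\lambda x+O(kA)\,x^2 .$$
In each positive degree, $\log p$ is a fixed multiple of $ch$. So $\log p(L(V))=(1+o(1))Ax+O(kA)\,x^2$. Exponentiating gives $\gamma=(\frac12+o(1))A^2$.
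\end{proof}

Since $r\le d(n,k)$, a large $c(n)$ forces $k$ to be large. From now on we use only \eqref{ineq} and $\gamma\ne0$. Let $N$ be a sufficiently divisible integer depending only on $n$ and $m$. It will be fixed by finitely many applications of Lemma \ref{lem:real}.

\subsection{Encoding a system of equations}

\begin{lemma}\label{lem:encode}
From a system of quadratic Diophantine equations one can compute a complex $X_0$ and a class $\beta\in H^{8a}(X_0;\Z)$ divisible by $N$, with the following properties.
\begin{itemize}
\item[(a)] If the system is solvable in integers, then $\gamma x^2+\gamma'y^2=\beta$ has a solution $x,y\in H^{4a}(X_0;\Z)$ divisible by $N$, with $y=0$ if $\gamma'=0$.
\item[(b)] If this equation has any solution in $H^{4a}(X_0;\Z)$, then the system is solvable in integers.
\end{itemize}
\end{lemma}

\begin{proof}
We take $N$ to be a multiple of the denominators of $\gamma$ and $\gamma'$, and put $C=|\gamma|N^3$. For each unknown $z$ add new unknowns and equations expressing $z^2,z^4,\dots,z^{2^h}$ by repeated squaring, where $2^{2^h}>C$. In a rational solution of the enlarged system with all denominators at most $C$, the original unknowns are integers.

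Let $z_1,\dots,z_\nu$ be the unknowns of the enlarged system. Homogenize its equations with a variable $z_0$, obtaining quadratic forms $F_1,F_2,\dots$. Add the form $z_0^2$ to this list. If $\gamma'\ne0$, add one more variable $z_\infty$ and all the forms $z_\infty z_i$, including $z_\infty^2$.

Take a wedge of spheres $S^{4a}$, one for each variable. For each form $F=\sum_{i\le j}c_{ij}z_iz_j$ in the list, attach an $8a$-cell along $\sum c_{ij}[\iota_i,\iota_j]$. This defines $X_0$. With suitable orientations, the square of a class $x\in H^{4a}(X_0)$ with coordinates $x_i$ is $\sum_F2F(x)\sigma_F$, where $\sigma_F$ is dual to the cell of $F$. Put
$$\beta=2N^2\bigl(\gamma\,\sigma_{z_0^2}+\gamma'\sigma_{z_\infty^2}\bigr),$$
omitting the last term if $\gamma'=0$.

For (a), let $z$ be an integer solution. Take $x_0=N$ and $x_i=Nz_i$ for $1\le i\le\nu$. If $\gamma'\ne0$, take $y_\infty=N$. Let all other coordinates be zero.

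For (b), consider the symmetric matrix $G_{ij}=\gamma x_ix_j+\gamma'y_iy_j$. The equation gives $G_{00}=\gamma N^2$. If $\gamma'=0$, then $G$ has rank one. If $\gamma'\ne0$, then $G$ has rank at most two, $G_{\infty\infty}\ne0$, and $G_{\infty i}=0$ for $i\ne\infty$. In both cases the block with $0\le i,j\le\nu$ has rank one. So $G_{ij}=\gamma N^2z_iz_j$, where $z_i=G_{0i}/G_{00}$ has denominator at most $C$ and $z_0=1$. The remaining components of the equation say that $F_j(1,z_1,\dots,z_\nu)=0$ for all $j$.
\end{proof}

\subsection{The manifold}
Let $\eta$ be $N$ times a generator of $H^{4t}(S^{4t};\Z)$. All cells of $X$ have dimensions divisible by $4$. So the Atiyah--Hirzebruch spectral sequence shows that $\widetilde{KO}(X)$ is torsion-free. Hence bundles on $X$ of equal rank greater than $\dim X$ are isomorphic if their rational Pontryagin classes agree. Note that $\dim X=4t+8a<m$.

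\begin{lemma}\label{lem:manifold}
One can construct a rank $m$ bundle $\xi$ on $X$ with
$$p(\xi)^{-\eps}=(1-\beta)(1+\eta),$$
a closed simply connected $m$-manifold $M$, and maps $\phi\colon M\to X$, $s\colon X\to M$ such that $TM\cong\phi^*\xi$ and $\phi s\simeq\mathrm{id}$.
\end{lemma}

\begin{proof}
There is an integer $T$, depending only on $m$, such that the $T$-fold sum of any bundle on $X$ is stably fibre homotopically trivial. For $N$ divisible enough, Lemma \ref{lem:real} gives a stable bundle $\xi'$ with $p(\xi')^{-\eps}=(1-\beta/T)(1+\eta/T)$. Let $\xi$ be the rank $m$ representative of $T\xi'$. Since $\beta^2=\eta^2=0$, it has the required Pontryagin class.

Let $m'$ be the odd one of the numbers $m-3$ and $m-6$. By \eqref{ineq}, $m'-4t\ge16a+1$. Let $Y_0$ be the boundary of a smooth regular neighbourhood of a triangulated model of $X_0$ in $\R^{m'-4t+1}$. It is simply connected and stably parallelizable. By general position, the projection $Y_0\to X_0$ has a section up to homotopy.

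The pull-back of $\xi$ to $Y=Y_0\times S^{4t}$ is stably fibre homotopically trivial. So there is a degree one normal map $M'\to Y$ for which the stable tangent bundle of $M'$ is induced from $\xi$. As $Y$ is simply connected of odd dimension at least $5$, surgery makes this map a homotopy equivalence \cite[Ch.~II]{Bw}.

Put $M=M'\times S^3$ or $M=M'\times S^3\times S^3$, whichever has dimension $m$, and let $\phi$ and $s$ be the evident maps. Both $TM$ and $\phi^*\xi$ are induced from stably isomorphic bundles of rank $m>\dim M'$ on $M'$. Hence they are isomorphic.

This proves existence. All the stated properties, including simple connectivity, have finite simplicial certificates. So $\xi$, $M$, $\phi$ and $s$ can be found by exhaustive search.
\end{proof}

\subsection{End of the proof}
We show that $M$ carries an mg-distribution of rank $n$ if and only if the given system is solvable in integers.

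Suppose that $M$ carries one. Pull the bundles of \eqref{formal} back by $s$. By \eqref{pR} and \eqref{pL},
\begin{equation}\label{final}
p(R)=(1+\alpha x+\gamma x^2+\gamma'y^2-\beta)(1+\eta).
\end{equation}
In particular $p_{t+2a}(R)=(\gamma x^2+\gamma'y^2-\beta)\,\eta$. We have $t+2a\ge r/2$. If the inequality is strict, then $p_{t+2a}(R)=0$. In the case of equality $p_{t+2a}(R)=e(R)^2$, which vanishes because $H^r(X)=0$ by \eqref{ineq}. Thus $\gamma x^2+\gamma'y^2=\beta$, and Lemma \ref{lem:encode}(b) gives an integer solution.

Conversely, suppose that the system is solvable, and take $x,y$ from Lemma \ref{lem:encode}(a). We apply Lemma \ref{lem:real} three times on $X$. In each application the prescribed classes are fixed polynomials without constant term in $x,y,\eta$. They are therefore divisible enough if $N$ is.
\begin{itemize}
\item There is a rank $n$ bundle $V$ with $p_a(V)=x$, and with $e(V)=y$ if $n=4$.
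\item There is a rank $r$ bundle $R$ with $p(R)=(1+\alpha x)(1+\eta)$, because $t+a<r/2$. This class is the right side of \eqref{final}.
\item There is a bundle $R'$ of rank $r'=\max(q,\ka)$ with $p(R')=p(\fL^k(V))/p(R)$, because $\dim X\le2r+4a<2r'$.
\end{itemize}
Name these two bundles $Q$ and $K$ according to their ranks. The bundles $Q\oplus K$ and $\fL^k(V)$ have the same Pontryagin classes and rank $r+r'>\dim X$, so they are isomorphic. By the choice of $p(R)$, the same argument gives $L_{k-1}(V)\oplus Q\cong\xi$. Pulling back by $\phi$ we obtain \eqref{formal}, and Lemma \ref{lem:formal} gives an mg-distribution. Theorem \ref{thm:mg} is proved. \qed

\begin{remark}
For $n=3$ and $m=41$ one has $k=5$, $q=9$, $\ka=39$, $a=1$ and $t=3$, so \eqref{ineq} holds. Here $p(L_4(V))^{-1}=\prod(1+j^2x)^{-1}$, the product being over the positive weights $j$ of $L_4(V)$, counted with multiplicity. Hence $\gamma>0$. This is the explicit case mentioned in \S1.
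\end{remark}

\section{Final remarks}

\noindent{\bf 1.} The modulus $N(m,n)$ and the set $\CR(M,w)$ absorb the unstable homotopy theory of the Grassmannian. We give no closed formula for them, and no bound on the running time of the algorithm.

\begin{problem}
Describe the congruences of Theorem \ref{thm:structure} explicitly, for instance by Riemann--Roch integrality conditions at large primes.
\end{problem}

\noindent{\bf 2.} The difference between Problems A and B has a simple source. For a splitting of $TM$, all rational equations lie in the top degree, where Poincar\'e duality makes them quadratic with unimodular leading part. For mg-distributions, a bundle $Q$ or $K$ of rank well below $m/2$ creates equations in lower degrees, where cup products can be arbitrary.

\medskip
\noindent{\bf 3.} Theorem \ref{thm:mg} leaves out the dimensions in which $r$ is close to $0$ or just below $m/2$, or $q$ is close to $\ka$. It says nothing about $n=2$, where the theorem of \cite{MA} does not apply.

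\begin{problem}
Settle the remaining pairs $(n,m)$. What is the least dimension in which the existence of an mg-distribution is undecidable?
\end{problem}

\end{document}
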